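\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Off}{Off}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathds{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
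\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Erd\H{o}s-R\'enyi digraph:\\ eigenvector delocalization without a local law}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alt and Timhadjelt proved that eigenvectors of a sparse random matrix with independent entries are
completely delocalized if the eigenvalue stays away from zero, or if no row or column has small
norm. They require the expected degree to exceed certain powers of $\log N$. We give a short,
self-contained proof of their theorem. It uses one-sided resolvent bounds in place of a local law,
and it does not distinguish between bulk and edge. It also gives more: the expected degree may
diverge arbitrarily slowly, and the eigenvector of the outlier is included.
\end{abstract}

\setcounter{tocdepth}{1}
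\tableofcontents

\section{Introduction}

The eigenvectors of a dense random graph spread their mass over all $N$ vertices, and one would
like to know how much sparsity this property survives. We say that $\bu\in\C^N$ is
\emph{completely delocalized} if
\begin{equation}\label{eq:deloc}
\norm{\bu}_\infty^2\le N^{-1+\kappa}\norm{\bu}_2^2
\end{equation}
for every fixed $\kappa>0$. For Wigner matrices, bounds of this type go back to \cite{ESY09}. For the
undirected Erd\H{o}s-R\'enyi graph with expected degree $d$, they hold for all eigenvectors if
$d\ge C\log N$ \cite{EKYY13,HKM19}. At the scale $d\asymp\log N$, vertices of large degree destroy
delocalization near the spectral edges. In the bulk and away from zero, it persists down to
$d\gg\sqrt{\log N}$ and no further \cite{ADK21,ADK22}.

The adjacency matrix of the directed Erd\H{o}s-R\'enyi graph has independent entries and is not
normal. Delocalization for dense matrices of this kind was shown in \cite{RV15,AEK18}, and for the
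digraph with $d\ge N^{c}$ in \cite{He23}. For $d\gg(\log N)^2$, Henheik and Knowles \cite{HK26}
recently obtained the optimal factor $C\log N$ in place of $N^\kappa$ in the bulk. The sparsest
regime was reached by Alt and Timhadjelt \cite{AT26}. They prove \eqref{eq:deloc} away from zero for
$d\gtrsim(\log N)^{12/13}$ in the bulk and for $d\gtrsim(\log N)^{24/25}$ near the edge. If all
normalized in- and outdegrees are bounded below, they also cover the origin, for
$d\gtrsim(\log N)^{1/2}$. Their proof goes through an entrywise local law. Following \cite{ADK21},
it classifies vertices as typical or atypical, controls minors with a growing number of vertices
removed, and uses the large deviation bounds of \cite{HKM19}. It also needs the stability of a cubic
equation at the edge and a separate argument for large $d$.

Here we prove the delocalization theorem of \cite{AT26} without any of these ingredients. The only
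probabilistic tools that we quote are the inequalities of Markov, Chebyshev, Kolmogorov and
Bernstein. The argument needs only that the entries of the normalized matrix are smaller than a
constant $\eps$, so it applies whenever $d\to\infty$. In particular, the threshold $\sqrt{\log N}$
of the undirected graph has no directed counterpart. We do not reprove the local law of \cite{AT26},
which gives more precise information on the resolvent than delocalization requires.

We outline the proof. Let $\ii a_x$ and $\ii b_x$ be the diagonal entries of the resolvent of the
Hermitization, with shift $w$ and spectral parameter $\ii\eta$, and let $g$ be the average of the
$a_x$ and $b_x$. It suffices to bound $\max_x b_x$ by a small power of $N$ for $\eta$ slightly above
$1/N$. There are two steps.

The first step passes from $g\le4$ to a bound on the maximum. For $w$ away from zero, the $x$-th row
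of the matrix bounds $\abs{w}\sqrt{b_x}$ by the norm of a sum of random vectors. Deleting that row
can only increase the resolvent, and it makes the summands independent. After discarding boundedly
many summands, the sum is at most a small power of $N$. Each discarded summand is at most
$\eps\max_y\sqrt{b_y}$ and can be absorbed into the left-hand side. For $w$ near zero, we use the
$x$-th column and a small ball estimate instead.

The second step shows that $g$ does not lie between $2$ and $4$. If it did, the Schur complement
formula and Chebyshev's inequality would show that resampling the vertex $x$ makes $a_x^2+b_x^2$
smaller, in expectation, than half its empirical average. A short resampling lemma shows that this
situation is extremely unlikely. Since $g\le2$ at $\eta=1$, and $g$ at most doubles when $\eta$ is
halved, $g$ stays bounded. For $w$ near zero, the averages of $1/a_x$ and $1/b_x$ are carried along
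in the same way.

Several ingredients are borrowed. The Hermitization is due to Girko \cite{Gir84} and was applied to
eigenvectors in \cite{AEK18}. We use the same $2\times2$ Schur complement formula and trace identity
as \cite{AT26}, and the conditional formulation near zero originates in \cite{ADK22}. Deducing
delocalization from an upper bound on the density of states is an idea of \cite{ESY09}. Removing rows
or columns to create independence, together with a net for the eigenvalue, is central to the
geometric approach of \cite{RV15,LO20}. Moment recursions for eigenvector entries of directed graphs
appear in the physics literature \cite{MN21}. Bootstrapping in multiplicative steps of $\eta$ is used
in \cite{BKY17}. Lemma~\ref{lem:trim} is the classical stopping time argument behind the inequality
of Hoffmann-J{\o}rgensen \cite{HJ74}. Lemma~\ref{lem:resample} is a switching argument, close in
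spirit to Chatterjee's treatment of mean-field equations \cite{Cha07}.

\section{Main results}

Write $[N]=\{1,\dots,N\}$ and $\be=N^{-1/2}(1,\dots,1)^*\in\C^N$. We consider
\begin{equation}\label{eq:M}
M=X+f(\be\be^*-1/N),
\end{equation}
where $f\in\C$ is deterministic and $X$ belongs to the following class.

\begin{defi}\label{def:X}
Let $0<\eps\le1/2$. A random matrix $X\in\C^{N\times N}$ is \emph{sparse with entry bound $\eps$} if
\begin{enumerate}[label=(\alph*)]
\item its entries are independent,
\item $\E X_{xy}=0$ and $\E\abs{X_{xy}}^2=1/N$ for $x\ne y$,
\item $\abs{X_{xy}}\le\eps$ for all $x,y$.
\end{enumerate}
\end{defi}

\subsection{Eigenvector delocalization}

Given $\delta\in(0,1)$, define the normalized degrees and the event that none of them is small by
\[
\beta_x^1:=\sum_{y\ne x}\abs{X_{xy}}^2,\qquad \beta_x^2:=\sum_{y\ne x}\abs{X_{yx}}^2,\qquad
\Xi:=\{\beta_x^i\ge\delta\text{ for all }x\in[N],\ i=1,2\}.
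\]

\begin{thm}[Eigenvector delocalization]\label{thm:main}
For all $\delta,\kappa\in(0,1)$ and $\nu>0$ there are $\eps>0$ and $N_0$ with the following property.
Let $N\ge N_0$, let $X$ be sparse with entry bound $\eps$, and let $\abs f\le\sqrt N$. Then, with
probability at least $1-N^{-\nu}$, both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every left or right eigenvector of $M$ with eigenvalue $\abs\lambda\ge\delta$ satisfies
\eqref{eq:deloc}.
\item If $\Xi$ occurs, then every left or right eigenvector of $M$ satisfies \eqref{eq:deloc}.
\end{enumerate}
\end{thm}

\begin{remark}[Comparison with \cite{AT26}]
Theorem~\ref{thm:main} contains all of \cite[Theorem~2.1]{AT26}. There, $\abs f\le N^{\delta/6}$, the
matrix $X$ satisfies (a) and (b), and $\abs{X_{xy}}\le Kd^{-1/2}$ for a constant $K$. In each of the
three cases of that theorem, $d\ge(\log N)^{1/2}$. Hence, for any $\kappa$ and $\nu$, we have
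$Kd^{-1/2}\le\eps$ once $N$ is large. Case~(i) there, which concerns $\abs\lambda\le1-\delta$ on $\Xi$,
follows from our~(ii). Cases~(ii) and~(iii) there, which concern $\delta\le\abs\lambda\le1-\delta$ and
$\delta\le\abs\lambda\le2$, follow from our~(i). The remaining hypotheses of \cite{AT26}, including the
upper bound on $d$, are not needed.
\end{remark}

Let $\mathrm{Adj}$ be the adjacency matrix of the Erd\H{o}s-R\'enyi digraph. Its entries are independent
Bernoulli variables with mean $d/N$.

\begin{corollary}[Erd\H{o}s-R\'enyi digraph]\label{cor:ER}
Fix $\delta,\kappa\in(0,1)$ and $\nu>0$, and let $d\le N/2$.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $D$ such that, if $d\ge D$, then with probability at least $1-N^{-\nu}$ all
eigenvectors of $\mathrm{Adj}$ with eigenvalue $\abs\lambda\ge\delta\sqrt d$ satisfy \eqref{eq:deloc}.
\item If $d\ge(1+\delta)\log N$, then with probability $1-o(1)$ all eigenvectors of $\mathrm{Adj}$
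satisfy \eqref{eq:deloc}.
\end{enumerate}
\end{corollary}

Part (ii) extends \cite[Corollary~2.1]{AT26} to the Perron eigenvector. For $d\le(1-\delta)\log N$,
vertices without incoming edges produce localized null vectors, so the origin has to be excluded in~(i).

\subsection{Resolvent bound for the Hermitization}

For $w\in\C$, define a matrix with rows and columns indexed by $\{0,1,\dots,N\}$ through
\[
A=A(w):=\begin{pmatrix}0&0\\ \be&X-w\end{pmatrix}.
\]
The extra column will absorb the rank-one term in \eqref{eq:M}, so that $f$ plays no role until
Section~\ref{sec:proofs_main}. For a square matrix $B$ and $\eta>0$, set
$R(B):=\eta(B^*B+\eta^2)^{-1}$. The resolvent of the Hermitization of $B$ is
\begin{equation}\label{eq:herm}
\begin{pmatrix}-\ii\eta&B\\B^*&-\ii\eta\end{pmatrix}^{-1}
=\begin{pmatrix}\ii R(B^*)&T^*\\T&\ii R(B)\end{pmatrix},\qquad T:=B^*(BB^*+\eta^2)^{-1}.
\end{equation}
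We study the positive numbers
\[
a_x:=R(A^*)_{xx},\qquad b_x:=R(A)_{xx},\qquad g:=\frac1N\Tr R(A)=\frac1N\Tr R(A^*).
\]

\begin{thm}[Resolvent bound]\label{thm:res}
For each $\delta\in(0,1)$ there is $w_0\in(0,\delta/2]$ such that the following holds. For all
$\kappa\in(0,1)$ and $\nu>0$ there are $\eps>0$ and $N_0$ such that, if $N\ge N_0$, $X$ is sparse with
entry bound $\eps$, $L:=N^{\kappa/10}$ and $\eta=L^5/N$, then the event
\[
\mathcal B(w):=\Bigl\{\max_{x\in[N]}(a_x\vee b_x)>L\,(1\vee\abs w)^{-2}\Bigr\}
\]
satisfies $\P(\mathcal B(w))\le N^{-\nu}$ for $\abs w\ge w_0$, and
$\P(\mathcal B(w)\cap\Xi)\le N^{-\nu}$ for $\abs w<w_0$.
\end{thm}

\subsection{Notations}

We write $\avg{v}:=N^{-1}\sum_{x\in[N]}v_x$, denote the standard basis vectors by $\be_y$, and abbreviate
$\norm\cdot=\norm\cdot_2$. Throughout, $N$ is large and
\begin{equation}\label{eq:par}
L=N^{\kappa/10},\qquad L^5/N\le\eta\le1,\qquad m:=\lceil(\log N)^2\rceil.
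\end{equation}
Constants $C$ depend only on $\delta$, and constants $C_k$ only on $\delta$ and $k$. Terms $o(1)$ tend to
zero as $N\to\infty$, uniformly in $X$, $w$, $\eta$ and $x$. An event is \emph{negligible} if its
probability is $O(N^{-\nu-1})$, with the same uniformity.

In Sections~\ref{sec:prelim} and~\ref{sec:res} we condition on the diagonal of $X$. Thus $A_{xx}$ is
deterministic and $\abs{A_{xx}+w}\le\eps$ for $x\in[N]$. A \emph{configuration} is a value of the
off-diagonal entries of $X$. We write $\E_x$ and $\P_x$ for integration over those in row $x$ and column
$x$. About row $0$ and column $0$ of $A$, we only use that their entries are deterministic and bounded by
$N^{-1/2}$. Every argument therefore also applies to $A^*$, which exchanges $a$ with $b$ and $\beta^1$
with $\beta^2$. We refer to this as \emph{symmetry}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Resolvent identities and error terms}

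\begin{lemma}[Basic properties of $R$]\label{lem:R}
Let $B$ and $B'$ be square matrices of the same size.
\begin{enumerate}[label=(\roman*)]
\item We have $0\le R(B)\le1/\eta$ and $BR(B)B^*\le\eta$. If $\eta$ is replaced by
$\eta'\in[\eta/2,\eta]$, the new matrix lies between $R(B)/2$ and $2R(B)$.
\item If $B'$ arises from $B$ by setting a row to zero, then $R(B)\le R(B')$.
\item We have $\sum_y\abs{R(B)_{yy}-R(B')_{yy}}\le2\rank(B-B')/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the singular value decomposition, and (ii) from $B'^*B'\le B^*B$. For (iii), note
that $R(B)-R(B')$ has norm at most $1/\eta$ and the same rank as $B^*B-B'^*B'$, which is at most
$2\rank(B-B')$. The left-hand side is bounded by the trace norm of $R(B)-R(B')$.
\end{proof}

Suppose that $A'-A$ is supported on the union of $m+1$ rows and $m+1$ columns, and define $a',b'$ from
$A'$. Then (iii) and \eqref{eq:par} give
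\begin{equation}\label{eq:stab}
\frac1N\sum_{y=0}^N\bigl(\abs{a_y-a_y'}+\abs{b_y-b_y'}\bigr)\le\frac{8(m+1)}{N\eta}\le L^{-4}.
\end{equation}
In particular, averages of $L^2$-Lipschitz functions of $a_y$ or $b_y$ change by $o(1)$.

Fix $x\in[N]$, and let $B=B_x$ be $A$ with row $x$ and column $x$ set to zero. Let $\br$ and $\bc$ be
the $x$-th columns of $A^*$ and $A$, respectively, with their $x$-th entries set to zero. With $T$ as in
\eqref{eq:herm}, put
\[
p:=\eta+\br^*R(B)\br,\qquad q:=\eta+\bc^*R(B^*)\bc,\qquad \zeta:=A_{xx}-\br^*T\bc.
\]

\begin{lemma}[Schur complement formula]\label{lem:schur}
We have $a_x=q/(pq+\abs\zeta^2)$ and $b_x=p/(pq+\abs\zeta^2)$. In particular,
\begin{equation}\label{eq:schur}
b_x\le\frac1q,\qquad b_x\le\frac p{\abs\zeta^2},\qquad \frac1{a_x}=p+\frac{\abs\zeta^2}q.
\end{equation}
\end{lemma}

\begin{proof}
In the resolvent of the Hermitization of $A$, consider the $2\times2$ block belonging to the two copies of
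the index $x$. Its diagonal is $(\ii a_x,\ii b_x)$. By Schur's formula and \eqref{eq:herm}, its inverse is
$\bigl(\begin{smallmatrix}-\ii p&\zeta\\ \bar\zeta&-\ii q\end{smallmatrix}\bigr)$.
\end{proof}

We call a random vector $\bc=(c_y)_{y=0}^N$ \emph{admissible} if its coordinates are independent,
$\abs{c_y}\le\eps$ and $\E\abs{c_y}^2\le1/N$ for all $y$, and $\E c_y=0$ for $y\ne0$. Under $\P_x$, the
vectors $\br$ and $\bc$ above are admissible and independent, while $B$ is deterministic.

Let $\bc$ be admissible, let $\bz$ and $R=R^*$ be deterministic, and put
$\Off(\bc,R):=\sum_{y\ne y'}\bar c_yR_{yy'}c_{y'}$. At most one coordinate of $\bc$ is not centred.
Hence $\E\Off(\bc,R)=0$, and all cross terms vanish when we expand the squares in
\begin{equation}\label{eq:second}
\E\abs{\bz^*\bc}^2\le\frac{\norm\bz^2}N,\qquad \E\Off(\bc,R)^2\le\frac{2\Tr R^2}{N^2}.
\end{equation}
Using the first bound twice gives $\E_x\abs{\br^*T\bc}^2\le N^{-2}\Tr T^*T$. Both $\Tr T^*T$ and
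$\Tr R(B)^2=\Tr R(B^*)^2$ are at most $\eta^{-1}\Tr R(B)$. Therefore, if $\Tr R(B)\le5N$, then
\begin{equation}\label{eq:err}
\E_x\Off(\br,R(B))^2+\E_x\Off(\bc,R(B^*))^2+\E_x\abs{\zeta-A_{xx}}^2\le25L^{-5}.
\end{equation}

\subsection{Three probabilistic lemmas}

The lemmas of this subsection are proved in Section~\ref{sec:proofs_prelim}.

\begin{lemma}[Trimmed sums]\label{lem:trim}
Let $\bv_1,\dots,\bv_N$ be independent centred random vectors in a Euclidean space, with
$\sum_y\E\norm{\bv_y}^2\le\sigma^2$. Let $t>0$ and $k\in\N$. With probability at least
$1-(\sigma/t)^{2k}$, there is $I\subset[N]$ with $\abs I<k$ and $\norm{\sum_{y\notin I}\bv_y}\le kt$.
\end{lemma}

\begin{lemma}[Small ball estimate]\label{lem:ball}
Let $k\in\N$ and $\eps\le\sqrt\delta/(6k)$. Let $\bc$ be admissible, and let $R$ be deterministic with
\begin{equation}\label{eq:Rgood}
0\le R\le\frac1\eta,\qquad \Tr R\le5N,\qquad \sum_{y=0}^N\frac1{R_{yy}+1/L}\le31N.
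\end{equation}
Then $\P(\norm\bc^2\ge\delta,\ \bc^*R\bc\le s)\le C_ks^k$ for all $s\in[1/L,1]$.
\end{lemma}

We apply this with $R=R(B^*)$, noting that $\norm\bc^2\ge\beta_x^2$ and $q\ge\bc^*R\bc$. If $R(B^*)$
satisfies \eqref{eq:Rgood} and $k\ge5$, we obtain
\begin{equation}\label{eq:neg}
\P_x\bigl(q\le1/L,\ \beta_x^2\ge\delta\bigr)\le C_kL^{-k},\qquad
\E_x\bigl[(q^{-1}\wedge L)^4\,\ind(\beta_x^2\ge\delta)\bigr]\le C_*.
\end{equation}
The second bound follows by integrating the tail estimate with exponent $5$. Thus $C_*:=1+4C_5$ depends
only on $\delta$.

For an event $\Omega$, let $\Omega^+$ be the set of configurations that can be reached from $\Omega$ by
changing at most $m$ rows and the $m$ columns with the same indices.

\begin{lemma}[Resampling]\label{lem:resample}
Let $Y_1,\dots,Y_N$ be bounded nonnegative random variables, and let $\theta\in(0,1)$. If
\[
\frac1N\sum_{x\in[N]}\E_xY_x\le\theta\avg Y\qquad\text{on }\Omega^+,
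\]
then $\E[\avg Y\ind_\Omega]\le\theta^m\,\E\avg Y$.
\end{lemma}

Since $m\ge(\log N)^2$, such an event $\Omega$ is negligible whenever $\theta$ is fixed, $Y_x\le2L^2$,
and $\avg Y\ge1$ on $\Omega$.

\section{Resolvent bound for the Hermitization}\label{sec:res}

In this section we prove Theorem~\ref{thm:res}. We choose the constants in the following order:
\[
w_0:=\min\Bigl\{\frac\delta2,\frac1{\sqrt{8C_*}}\Bigr\},\qquad
k:=\Bigl\lceil\frac{20(\nu+3)}\kappa\Bigr\rceil,\qquad
\eps\le\min\Bigl\{\frac{\sqrt\delta}{6k},\frac{w_0}{2k}\Bigr\}.
\]
In particular, $L^{-k/2}\le N^{-\nu-3}$. One more upper bound on $\eps$, depending only on $\delta$,
appears at the end of the proof of Proposition~\ref{prop:avg}.

Fix $w\in\C$. We put
\[
h:=\Bigl\langle\frac1{a+1/L}+\frac1{b+1/L}\Bigr\rangle,\qquad
\Theta=\Theta(\eta):=\begin{cases}\{g\le4\}&\text{if }\abs w\ge w_0,\\
\{g\le4,\ h\le30\}\cap\Xi&\text{if }\abs w<w_0.\end{cases}
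\]
By \eqref{eq:stab}, every configuration in $\Theta^+$ has the following properties for all $x\in[N]$:
\begin{equation}\label{eq:apriori}
\Tr R(B_x)\le(4+o(1))N,\quad\text{and if $\abs w<w_0$, then $R(B_x)$ and $R(B_x^*)$ satisfy \eqref{eq:Rgood}.}
\end{equation}
So \eqref{eq:err} is available on $\Theta^+$, and so is \eqref{eq:neg} when $\abs w<w_0$.

\subsection{Analysis of the largest diagonal entry}

\begin{prop}\label{prop:max}
For each $\eta\in[L^5/N,1]$, outside a negligible event, $\Theta$ implies
\[
\max_{x\in[N]}(a_x\vee b_x)\le L\,(1\vee\abs w)^{-2}.
\]
\end{prop}

\begin{proof}
By symmetry, it suffices to bound $b_x$. If $\abs w<w_0$, then $b_x>L$ forces $q\le1/L$ by
\eqref{eq:schur}. The claim follows from \eqref{eq:apriori}, the first bound in \eqref{eq:neg}, and a
union bound over $x$.

Let $\abs w\ge w_0$ and fix $x\in[N]$. Put $R:=R(A)$ and $R':=R(A')$, where $A'$ is $A$ with row $x$ set
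to zero. Then $R'$ is independent of $\br$. By Lemma~\ref{lem:R}, we have $R\le R'$, and $\Tr R'\le5N$
on $\Theta$. Condition on $A'$, assume $\Tr R'\le5N$, and apply Lemma~\ref{lem:trim} to the vectors
$r_y(R')^{1/2}\be_y$, $y\in[N]$, with $\sigma^2=5$ and $t=L^{1/3}$. Outside an event of probability
$(5L^{-2/3})^k\le N^{-\nu-3}$, we find $I\subset[N]$ with $\abs I<k$ and
\[
\Bigl\lVert R^{1/2}\sum_{y\in[N]\setminus I}r_y\be_y\Bigr\rVert
\le\Bigl\lVert(R')^{1/2}\sum_{y\in[N]\setminus I}r_y\be_y\Bigr\rVert\le kL^{1/3}.
\]
Now apply $R^{1/2}$ to the identity
\[
\bar A_{xx}\be_x=A^*\be_x-r_0\be_0-\sum_{y\in[N]\setminus I}r_y\be_y-\sum_{y\in I}r_y\be_y.
\]
We have $\norm{R^{1/2}\be_y}=\sqrt{b_y}$. Moreover, Lemma~\ref{lem:R}(i) gives
$\norm{R^{1/2}A^*\be_x}^2\le\eta\le1$ and $\abs{r_0}^2b_0\le(N\eta)^{-1}\le1$. Therefore
\[
(\abs w-\eps)\sqrt{b_x}\le2+kL^{1/3}+(k-1)\,\eps\max_{y\in[N]}\sqrt{b_y}.
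\]
On $\Theta$, outside a negligible event, this holds for all $x\in[N]$ at once. We take the maximum over
$x$ and use $k\eps\le\abs w/2$ to get $\max_xb_x\le4(2+kL^{1/3})^2\abs w^{-2}$. For large $N$, this
implies the claim.
\end{proof}

\subsection{Analysis of the averages and bootstrapping}

\begin{prop}\label{prop:avg}
For each $\eta\in[L^5/N,1]$, outside a negligible event, $\Theta$ implies $g\le2$. If $\abs w<w_0$, it
also implies $h\le15$.
\end{prop}

\begin{proof}
Put $\pi_x:=\P(\beta_x^1<\delta)+\P(\beta_x^2<\delta)$. The variables $\beta_1^i,\dots,\beta_N^i$ are
independent for each fixed $i$, so $\P(\Xi)\le\exp(-\frac12\sum_x\pi_x)$. If $\abs w<w_0$ and
$\sum_x\pi_x\ge2(\nu+1)\log N$, then $\Theta\subset\Xi$ is negligible and there is nothing to prove.
For $\abs w<w_0$ we may therefore assume that
\begin{equation}\label{eq:pi}
L^2\avg\pi=o(1).
\end{equation}

\emph{Step 1: the bound on $h$.} Let $\abs w<w_0$. We apply Lemma~\ref{lem:resample} with
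\[
\Omega:=\Theta\cap\{h>15\},\qquad Y_x:=\frac1{a_x+1/L}+\frac1{b_x+1/L}.
\]
Fix a configuration in $\Omega^+$ and $x\in[N]$. By \eqref{eq:stab}, $\avg Y=h\ge14$. Since
$\abs{A_{xx}}\le3w_0/2$, the bounds \eqref{eq:err} and \eqref{eq:neg} show that
\[
\P_x\bigl(\abs\zeta>2w_0\ \text{ or }\ q\le1/L\ \text{ or }\ \beta_x^2<\delta\bigr)\le CL^{-5}+\pi_x.
\]
On this event we use $(a_x+1/L)^{-1}\le L$. On its complement, \eqref{eq:schur} gives
$1/a_x\le p+4w_0^2(q^{-1}\wedge L)$. Moreover, $\E_xp\le\eta+N^{-1}\Tr R(B)\le5+o(1)$ by
\eqref{eq:apriori}. Hence \eqref{eq:neg} yields
\[
\E_x\frac1{a_x+1/L}\le5+4w_0^2C_*+L\pi_x+o(1)\le\frac{11}2+L\pi_x+o(1).
\]
By symmetry and \eqref{eq:pi}, we get $N^{-1}\sum_x\E_xY_x\le12\le\frac67\avg Y$. Thus $\Omega$ is
negligible.

\emph{Step 2: the bound on $g$.} Let $w$ be arbitrary. By Proposition~\ref{prop:max}, it suffices to show
that
\[
\Omega:=\Theta\cap\{g>2\}\cap\Bigl\{\max_{x\in[N]}(a_x\vee b_x)\le L\Bigr\}
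\]
is negligible. We apply Lemma~\ref{lem:resample} with $Y_x:=(a_x\wedge L)^2+(b_x\wedge L)^2$, and write
$W:=\avg Y$. On $\Omega$, both $\avg a$ and $\avg b$ equal $g+o(1)$, so
$W\ge\avg a^2+\avg b^2\ge8-o(1)$. By \eqref{eq:stab}, $W\ge7$ on $\Omega^+$.

Fix a configuration in $\Omega^+$ and $x\in[N]$, and define
\[
\hat p:=\sum_{y\in[N]}\abs{r_y}^2\bigl(R(B)_{yy}\wedge L\bigr),\qquad
\hat q:=\sum_{y\in[N]}\abs{c_y}^2\bigl(R(B^*)_{yy}\wedge L\bigr).
\]
Under $\P_x$, these two variables are independent. We use \eqref{eq:stab} to compare $B$ with a
configuration in $\Omega$. This shows that both means lie in $[2-o(1),4+o(1)]$. Since
$\E\abs{X_{xy}}^4\le\eps^2/N$, it also shows that both variances are at most
$\eps^2(W+o(1))\le2\eps^2W$. Consequently,
\begin{equation}\label{eq:cheb}
\E_x(\hat p+2)^2\le37+2\eps^2W,\qquad \P_x(\hat q\le3/2)\le\min\{1,9\eps^2W\}.
\end{equation}
The same comparison gives $\frac1N\sum_{y\in[N]}(R(B)_{yy}-L)_+\le L^{-4}$, and the index $0$ contributes
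at most $L^{-5}$ to the diagonal part of $p$. Together with \eqref{eq:err}, this yields
$\E_x\abs{p-\eta-\hat p}\le CL^{-5/2}$, and likewise for $q$. Hence the event
\[
\mathcal G:=\bigl\{\abs{p-\eta-\hat p}\le\tfrac12,\ \ \abs{q-\eta-\hat q}\le\tfrac12,\ \
\abs{\zeta-A_{xx}}\le\tfrac14w_0\bigr\}
\]
satisfies $L^2\,\P_x(\mathcal G^c)=o(1)$. On $\mathcal G\cap\{\hat q>3/2\}$ we have $b_x\le1/q\le1$.
Therefore
\[
\E_x(b_x\wedge L)^2\le1+o(1)+E,\qquad
E:=\E_x\bigl[(b_x\wedge L)^2\,\ind_{\mathcal G}\,\ind(\hat q\le3/2)\bigr].
\]

If $\abs w\ge w_0$, then on $\mathcal G$ we have $\abs\zeta\ge w_0/4$, so $b_x\le16w_0^{-2}(\hat p+2)$ by
\eqref{eq:schur}. Independence and \eqref{eq:cheb} give
\[
E\le C\,(37+2\eps^2W)\min\{1,9\eps^2W\}\le C\eps^2W.
\]
If $\abs w<w_0$, we use $b_x\le1/q$ instead. The Cauchy--Schwarz inequality, \eqref{eq:neg} and
\eqref{eq:cheb} give
\[
E\le(9C_*\eps^2W)^{1/2}+L^2\pi_x\le C\eps W+L^2\pi_x.
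\]
In both cases, by symmetry and \eqref{eq:pi},
\[
\frac1N\sum_{x\in[N]}\E_xY_x\le2+C\eps W+o(1)\le\frac W2,
\]
provided that $C\eps\le1/14$. Here we used $W\ge7$. Thus $\Omega$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
If $\abs w<w_0$, we work on $\Xi$. We first check that $\Theta(1)$ holds outside a negligible event. At
$\eta=1$ we have $g\le(N+1)/N\le2$. For $h$, we use that $1/(S^{-1})_{xx}\le S_{xx}$ for positive definite
$S$, which gives $h\le2+2N^{-1}\Tr A^*A$. By Bernstein's inequality,
$\sum_{x\ne y}\abs{X_{xy}}^2\le2N$ outside a negligible event. For $\abs w<w_0$, this implies
$\Tr A^*A\le3N+1$ and $h\le10$.

Let $\eta_j:=2^{-j}\vee(L^5/N)$. By Lemma~\ref{lem:R}(i), each of $g$ and $h$ at most doubles from
$\eta_j$ to $\eta_{j+1}$. So Proposition~\ref{prop:avg} shows that $\Theta(\eta_j)$ implies
$\Theta(\eta_{j+1})$ outside a negligible event. After at most $\log_2N$ steps we reach $\eta=L^5/N$,
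where we apply Proposition~\ref{prop:max}. The total failure probability is
$O(N^{-\nu-1}\log N)\le N^{-\nu}$. This bound is uniform in the diagonal of $X$, over which we finally
integrate.
\end{proof}

\section{Proofs of main results}\label{sec:proofs_main}

\subsection{Proof of Theorem~\ref{thm:main}}

The hypotheses and the event $\Xi$ are invariant under $M\mapsto M^*$, so we only treat right
eigenvectors. Let $\eta=L^5/N$. Apply Theorem~\ref{thm:res}, with $\nu+5$ in place of $\nu$, at the
$O(N^4)$ points $w\in N^{-1}(\mathbb Z+\ii\mathbb Z)$ with $\abs w\le N+1$. Outside a negligible event,
\begin{equation}\label{eq:net}
\max_{x\in[N]}b_x\le L\,(1\vee\abs w)^{-2}
\end{equation}
then holds at all of these points with $\abs w\ge w_0$, and on $\Xi$ it holds at all of these points. By
Bernstein's inequality, outside a further negligible event,
$\norm{X^*\be}\le\max_y\abs{\sum_xX_{xy}}\le L$.

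Let $M\bu=\lambda\bu$ with $\norm\bu=1$. Put $z:=\lambda+f/N$ and $u_0:=f\,\be^*\bu$. The eigenvalue
equation reads
\[
u_0\be+(X-z)\bu=0.
\]
Multiplying by $\be^*$ gives $\abs{u_0}\le L+\abs z$. Since $\norm M\le\eps N+\sqrt N$, we have
$\abs z\le N$, so there is a grid point $w$ with $\abs{w-z}\le1/N\le\eta$. The vector
$\tilde\bu:=(u_0,\bu)$ satisfies
\[
\norm{A(w)\tilde\bu}\le\eta,\qquad 1\le\norm{\tilde\bu}\le4L\,(1\vee\abs w).
\]
If $\abs\lambda\ge\delta$, then $\abs w\ge\delta/2\ge w_0$. So \eqref{eq:net} holds at $w$ in both cases
of the theorem. By the Cauchy--Schwarz inequality, for all $x\in[N]$,
\[
\abs{u_x}^2\le R(A)_{xx}\;\tilde\bu^*R(A)^{-1}\tilde\bu
=b_x\Bigl(\eta\norm{\tilde\bu}^2+\frac{\norm{A\tilde\bu}^2}\eta\Bigr)
\le2\eta\,b_x\norm{\tilde\bu}^2\le\frac{32L^8}N\le N^{-1+\kappa}.\tag*{$\square$}
\]

\subsection{Proof of Corollary~\ref{cor:ER}}

Let $\sigma^2:=d(1-d/N)\in[d/2,d]$. Then $\mathrm{Adj}/\sigma$ has the form \eqref{eq:M}, with
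$f=d/\sigma\le\sqrt N$ and with $X$ sparse with entry bound $\sqrt{2/d}$. Since $d\le N/2$, the condition
$d\ge D$ also forces $N$ to be large. Hence (i) follows from Theorem~\ref{thm:main}(i).

For (ii), note that $\beta_x^i\ge Z/(2d)$, where $Z$ is the corresponding in- or outdegree without loops.
It is binomial with parameters $N-1$ and $d/N$. For a small enough constant $\gamma=\gamma(\delta)>0$ and
large $N$,
\[
\P(Z\le\gamma d)\le\gamma^{-\gamma d}\,\E\gamma^Z
\le\exp\Bigl(d\,\bigl[\gamma\log(1/\gamma)-(1-\gamma)(1-1/N)\bigr]\Bigr)\le N^{-1-\delta/2}.
\]
Thus all $\beta_x^i$ are at least $\gamma/2$ with probability $1-o(1)$. We conclude by
Theorem~\ref{thm:main}(ii), with $\gamma/2$ in place of $\delta$.\qed

\section{Proofs of preliminaries}\label{sec:proofs_prelim}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Let $\tau_0:=0$. Let $\tau_{j+1}$ be the first $y>\tau_j$ with $\norm{\bv_{\tau_j+1}+\dots+\bv_y}>t$, or
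$\infty$ if there is none. Given $\tau_j<\infty$ and the summands up to $\tau_j$, Kolmogorov's maximal
inequality shows that $\tau_{j+1}<\infty$ has probability at most $\sigma^2/t^2$. Hence
$\P(\tau_k<\infty)\le(\sigma/t)^{2k}$. If $\tau_k=\infty$, let $I$ consist of the finite values among
$\tau_1,\dots,\tau_{k-1}$. They cut $[N]\setminus I$ into at most $k$ intervals, and the sum over each
interval has norm at most $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
We split $\bc$ into $n:=2k$ independent pieces and show that $\bc^*R\bc$ can be small only if $k$ of them
behave atypically.

Given a partition of $\{0,\dots,N\}$ into $n$ classes, let $\bc_i$ be $\bc$ with all coordinates outside
the $i$-th class set to zero. Fix a value of $\bc$ with $\beta:=\norm\bc^2\ge\delta$, and assign the
coordinates to classes independently and uniformly. Then $\norm{\bc_i}^2$ has mean $\beta/n$ and variance
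at most $\eps^2\beta/n$. By Chebyshev's inequality, with probability at least
$1-4n^2\eps^2/\delta\ge1/2$, we have $\norm{\bc_i}^2\ge\delta/(2n)$ for all $i$. At the cost of a factor
$2$, it therefore suffices to fix a partition and to bound the probability of
\[
\mathcal E:=\bigl\{\bc^*R\bc\le s\bigr\}\cap\bigl\{\norm{\bc_i}^2\ge\delta/(2n)\text{ for all }i\bigr\}.
\]

The vectors $\bc_i$ are admissible and independent. Put $\bv_i:=R^{1/2}\bc_i$. By \eqref{eq:second} and
$s\ge1/L$, every deterministic $\bz$ with $\norm\bz\le2nL$ satisfies
\begin{equation}\label{eq:overlap}
\P\bigl(\abs{\bz^*\bv_i}\ge s/n\bigr)\le\frac{n^2\norm\bz^2}{s^2N\eta}\le\frac{C_k}L\le C_ks.
\end{equation}
Call $i\in[n]$ \emph{exceptional} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\norm{\bc_i}^2\ge\delta/(2n)$ but $\norm{\bv_i}^2<4s$;
\item $\norm{\bv_i}>L$;
\item $\abs{\bv_j^*\bv_i}\ge s/n$ for some $j<i$ with $\norm{\bv_j}\le L$.
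\end{enumerate}
We claim that, given $\bc_1,\dots,\bc_{i-1}$, each of these has probability at most $C_ks$. For (c) this
follows from \eqref{eq:overlap}, and for (b) from $\E\norm{\bv_i}^2\le N^{-1}\Tr R\le5$. For (a), let
$t:=20ns/\delta\ge1/L$. By \eqref{eq:Rgood}, at most $62tN$ indices $y$ have $R_{yy}\le t$. By Markov's
inequality, these indices contribute more than $\delta/(4n)$ to $\norm{\bc_i}^2$ with probability at most
$C_ks$. By \eqref{eq:second}, $\abs{\Off(\bc_i,R)}>s$ has probability at most $10L^{-5}s^{-2}\le10s$.
Outside these two events, $\norm{\bc_i}^2\ge\delta/(2n)$ implies $\norm{\bv_i}^2\ge t\delta/(4n)-s=4s$.
This proves the claim. Consequently, the probability that $k$ or more indices are exceptional is at most
$C_ks^k$.

Suppose now that $\mathcal E$ occurs and that the set $J$ of exceptional indices has $\abs J<k$. For
distinct $i,j\notin J$ we have $2\sqrt s\le\norm{\bv_i}\le L$ and $\abs{\bv_j^*\bv_i}\le s/n$. Moreover,
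$\norm{\sum_{j\in[n]}\bv_j}\le\sqrt s$. Hence the vector
$\bz_J:=\sum_{j\in J}\bv_j=\sum_{j\in[n]}\bv_j-\sum_{j\notin J}\bv_j$ satisfies
\begin{equation}\label{eq:cancel}
\norm{\bz_J}\le2nL,\qquad
\abs{\bz_J^*\bv_i}\ge\norm{\bv_i}^2-\sqrt s\,\norm{\bv_i}-s\ge s\quad\text{for all }i\notin J.
\end{equation}
Fix a deterministic set $J$ with $\abs J<k$ and condition on $(\bv_j)_{j\in J}$. The remaining vectors are
independent, and there are more than $k$ of them. So \eqref{eq:overlap} shows that \eqref{eq:cancel} has
probability at most $C_ks^k$. A union bound over the at most $2^n$ sets $J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Starting from $\Omega_0:=\Omega$, define
\[
\Omega_{j,x}:=\{\P_x(\Omega_j)>0\},\qquad \Omega_{j+1}:=\Omega_j\cup\bigcup_{x\in[N]}\Omega_{j,x}.
\]
A configuration in $\Omega_{j,x}$ agrees with one in $\Omega_j$ outside row $x$ and column $x$. Hence
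$\Omega_j\subset\Omega^+$ for $j\le m$. The event $\Omega_{j,x}$ does not depend on row $x$ and column $x$,
and it contains $\Omega_j$ up to a null set. Therefore
\[
\E[Y_x\ind_{\Omega_j}]\le\E[Y_x\ind_{\Omega_{j,x}}]=\E[(\E_xY_x)\ind_{\Omega_{j,x}}]
\le\E[(\E_xY_x)\ind_{\Omega_{j+1}}].
\]
Averaging over $x$ gives $\E[\avg Y\ind_{\Omega_j}]\le\theta\,\E[\avg Y\ind_{\Omega_{j+1}}]$ for $j<m$.
Iterating this inequality proves the lemma.
\end{proof}

\end{document}
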